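\documentclass{article}

\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{The extremal copulas of the exact region between Chatterjee's rank correlation and Kendall's tau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

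\begin{abstract}
We describe the exact region of Chatterjee's \(\xi\) and Kendall's \(\tau\) over all bivariate copulas by finding the structure of the copulas that minimize \(\xi\) for given \(\tau\).
For \(0<\tau<0.9237\ldots\), every minimizer is carried by at most countably many increasing arcs with disjoint ranges, and the arcs solve an explicit system of ordinary differential equations.
In particular, every minimizer is singular, and its first variable is a function of its second.
On this range the boundary of the region is the lower envelope of the solutions of the system, and solutions with finitely many arcs already determine it.
For larger \(\tau\) it is a line segment.
The same curve gives the exact \((\xi,\tau)\)-region and the exact \((\tau,\rho)\)-region of stochastically increasing copulas.
The optimization problem is not convex, and the proof is a regularity argument for optimal orderings of the unit square.
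\end{abstract}

\section{Introduction}

Chatterjee's rank correlation \(\xi\) \cite{chatterjee,dette} measures how close one variable is to being a function of another, while Kendall's \(\tau\) and Spearman's \(\rho\) measure monotone association.
What one coefficient says about another is recorded by their exact region, the set of pairs of values attained by bivariate copulas.
The region of \(\tau\) and \(\rho\) was found in \cite{schreyer}.
The regions of \(\xi\) with Spearman's \(\rho\), Blomqvist's \(\beta\) and Blest's coefficient were found in \cite{ansari,orenday,rockelblest}.
In these three cases the second coefficient is affine in the copula, so that the boundary solves a convex problem.

Kendall's tau is an indefinite quadratic functional, and much less is known about it.
Rockel \cite{rockel} proved the conjectured inequality \(\xi\le\tau\) for stochastically increasing (SI) copulas, and lower semilinear copulas are treated in \cite{fuchs}.
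This leaves the question of how small \(\xi\) can be for given \(\tau\), and which copulas are responsible.
Put
\begin{equation}\label{eq:Xi}
    \Xi(y):=\min\{\xi(C):\tau(C)\ge y\},\qquad 0\le y\le1.
\end{equation}
We call the minimizers \emph{extremal}; they satisfy \(\tau(C)=y\) by Lemma~\ref{lem:Xi}.
They turn out to belong to the following class.

\begin{definition}[Balanced sweep copulas]\label{def:sweep}
Let \((U,V)\sim C\).
We call \(C\) a \emph{sweep copula} if there are finitely or countably many disjoint open intervals \(I_j\subseteq[0,1]\) of total length one, the \emph{sweeps}, such that \(U\) and \(V\) are comonotone given \(V\in I_j\), for every \(j\).
Write \(i\prec j\) if \(I_i\) lies below \(I_j\), and put
\[
    p_j(u):=\Prob(V\in I_j\mid U=u),\qquad m_j:=\sum_{i\prec j}p_i+\frac{p_j}{2}.
\]
For \(\eps\ge0\), define absolutely continuous functions \(f_j,z_j\) on \([0,1]\) by
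\begin{equation}\label{eq:system}
\begin{aligned}
    f_j'&=p_j, & f_j(0)&=\sum_{i\prec j}\int_0^1p_i\de u,\\
    z_j'&=(p_j-2\eps)\,m_j,\qquad & z_j(0)&=\sum_{i\prec j}\int_0^1p_i\,(m_i+\eps)\de u.
\end{aligned}
\end{equation}
We call \(C\) \emph{balanced} with parameter \(\eps\) if, for a.e.\ \(u\) and every \(j\) with \(p_j(u)>0\),
\begin{equation}\label{eq:envelope}
    wf_j(u)-z_j(u)=\max_i\,\bigl\{wf_i(u)-z_i(u)\bigr\}
    \qquad\text{whenever }|w-m_j(u)|\le p_j(u)/2.
\end{equation}
\end{definition}

A sweep copula is carried by the graphs of the non-decreasing functions \(f_j\), since \(V=f_j(U)\) on \(\{V\in I_j\}\).
Condition \eqref{eq:envelope} reads \(p_j\) and \(m_j\) off the upper envelope of the lines \(w\mapsto wf_i-z_i\) on \([0,1]\).
With \(N\) sweeps, \eqref{eq:system} is thus a boundary value problem for \(2N\) functions.
On an interval where \(i\prec j\) are neighbors among the sweeps with positive weight, \(H:=m_i+p_i/2\) satisfies \(H(f_j-f_i)=z_j-z_i\), and differentiation gives
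\begin{equation}\label{eq:ode}
    (f_j-f_i)\,H'=\tfrac12\bigl(p_i^2+p_j^2\bigr)-\eps\,(p_i+p_j).
\end{equation}

Let \(\theta_*=1.1996\ldots\) be the positive root of \(\theta\tanh\theta=1\), and set
\[
    \eps_*:=\frac{1+\theta_*^2}{4}=0.6098\ldots,
    \qquad
    \tau_*:=\frac{3+\theta_*^{-2}}{4}=0.9237\ldots.
\]
The following theorem is the main result.

\begin{theorem}[Extremal copulas are balanced sweep copulas]\label{thm:main}
Let \(C\) be extremal with \(0<\tau(C)<\tau_*\).
Then \(C\) is SI and is a balanced sweep copula for some \(\eps>0\), with \(p_j<\eps/\eps_*\) a.e.\ for every \(j\).
In particular, \(C\) is singular and its transpose satisfies \(\xi(C^\top)=1\).
\end{theorem}

No regularity of \(C\) is assumed.
The conclusion contrasts with the \((\xi,\rho)\)-region, whose boundary copulas have densities \cite{ansari}.
For given \(\tau\), the second variable depends least on the first only if the first depends completely on the second.
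Copulas with two sweeps occur in \cite{orenday}, where they maximize \(\xi\) for given \(\beta\) among SI copulas.
Here the number of sweeps must grow without bound as \(\tau\to0\), see Example~\ref{ex:many}.

\begin{theorem}[Exact \((\xi,\tau)\)-region]\label{thm:region}
The function \(\Xi\) is an increasing homeomorphism of \([0,1]\), and
\[
    \{(\xi(C),\tau(C)):C\text{ a copula}\}=\{(x,y):|y|\le1,\ \Xi(|y|)\le x\le1\}.
\]
For \(0<y<\tau_*\),
\begin{align}
    \Xi(y)&=\min\{\xi(C):C\text{ balanced},\ \tau(C)=y\}\notag\\
    &=\inf\{\xi(C):C\text{ balanced with finitely many sweeps},\ \tau(C)\ge y\},\label{eq:finite}
\end{align}
and \(\Xi(y)=1-3\eps_*(1-y)\) for \(\tau_*\le y\le1\).
\end{theorem}

The same function answers an older question.
Cap\'era\`a and Genest \cite{caperaa} showed that positive dependence forces \(\tau\le\rho\).
Hutchinson and Lai \cite{hutchinson} conjectured bounds for \(\rho\) in terms of \(\tau\) when each variable is stochastically increasing in the other; see \cite{munroe} for a counterexample to their lower bound.
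We obtain the exact region when monotonicity is required in one direction, as in \cite{ansari,rockel}.

\begin{corollary}[Exact regions under SI]\label{cor:si}
It holds that
\begin{align*}
    \{(\xi(C),\tau(C)):C\text{ SI}\}&=\{(x,y):0\le y\le1,\ \Xi(y)\le x\le y\},\\
    \{(\tau(C),\rho(C)):C\text{ SI}\}&=\{(y,r):0\le y\le1,\ y\le r\le1-\Xi(1-y)\}.
\end{align*}
For \(1-\tau_*<y<1\), the SI copulas that maximize \(\rho\) subject to \(\tau=y\) are the duals, in the sense of Lemma~\ref{lem:dual}, of balanced sweep copulas, and they are absolutely continuous.
\end{corollary}

Below \(\tau_*\), our description of \(\Xi\) is implicit.
We do not obtain a closed formula there, nor do we prove that extremal copulas are unique or have only finitely many sweeps.

Section~\ref{sec:prelim} turns \eqref{eq:Xi} into a problem about orderings of the unit square.
Section~\ref{sec:triangle} proves a triangle inequality for inversions, which identifies the threshold \(\eps_*\).
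Section~\ref{sec:local} derives a local optimality principle, and Section~\ref{sec:structure} uses it to prove Theorem~\ref{thm:main}.
Section~\ref{sec:regions} contains the proofs of Theorem~\ref{thm:region} and Corollary~\ref{cor:si}, followed by two examples.

\section{Preliminaries}\label{sec:prelim}

We write \(\lambda\) for Lebesgue measure, \(\Pi\) and \(M\) for the independence and comonotonicity copulas, and \(\mu_C\) for the measure of a copula \(C\).
Let \(K_C\) be a Markov kernel of \(C\), and put
\[
    h_v(u):=K_C(u,[0,v]),\qquad Q(u,w):=\inf\{v:h_v(u)\ge w\}.
\]
The copula is \emph{SI} if the kernel can be chosen with every \(h_v\) non-increasing, and we then use such a version.
In this case \(Q\) is non-decreasing in both arguments and \(C\ge\Pi\).

Primes on random variables denote an independent copy.
For \((U,V)\sim C\),
\begin{equation}\label{eq:coefficients}
\begin{aligned}
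    1-\tau(C)&=4\,\Prob(U<U',\,V>V'),\\
    1-\xi(C)&=6\int_0^1\!\!\int_0^1h_v(u)(1-h_v(u))\de u\de v=6\,\Prob(V_1<V_3<V_2),
\end{aligned}
\end{equation}
where \((U_i,V_i)\) are copies of \((U,V)\), the first two share \(U_1=U_2\) and are conditionally independent given it, and the third is independent of both.
The probabilities in \eqref{eq:coefficients} are unchanged by increasing transformations, so they apply to any pair with continuous marginals.

We use the following standard facts.
The set of copulas is compact under uniform convergence, and \(\tau\) is continuous and non-decreasing in the pointwise order \cite{nelsen}.
The functional \(\xi(C)=6\|\partial_1C\|_2^2-2\) is strictly convex and lower semicontinuous.
For every \(C\) there is an SI copula \(C^\uparrow\ge C\) with \(\xi(C^\uparrow)=\xi(C)\) \cite[Lem.~3]{ansari}.
Finally, the ordinal sum of \(C\) on \([0,c]\) and \(M\) on \([c,1]\) multiplies both \(1-\xi\) and \(1-\tau\) by \(c^2\), and it preserves SI.

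\begin{lemma}\label{lem:Xi}
The minimum in \eqref{eq:Xi} is attained, every minimizer is SI and has \(\tau=y\), and \(\Xi\) is an increasing homeomorphism of \([0,1]\).
\end{lemma}

\begin{proof}
Compactness and semicontinuity give existence and the left continuity of \(\Xi\).
Let \(C\) be a minimizer.
If \(\tau(C)>y\), then \(\xi(C)>0\), and \((1-t)C+t\Pi\) is admissible for small \(t\) and has coefficient \((1-t)^2\xi(C)\), a contradiction.
So \(\tau(C)=y\), and \(\Xi\) is strictly increasing.
If \(C\ne C^\uparrow\), then \((C+C^\uparrow)/2\ge C\) is admissible and has smaller \(\xi\).
Hence \(C\) is SI.
Right continuity follows from \(\tau((1-t)C+tM)\ge y+t^2(1-y)\).
Clearly \(\Xi(0)=0\) and \(\Xi(1)=1\).
\end{proof}

From now on, \(U\) and \(W\) are independent and uniform on \([0,1]\).
We think of \((U,W)\) as a point of the unit square with \emph{height} \(W\).
A \emph{ranking} is a uniform random variable \(V\) on the same space, possibly involving extra randomness.
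We often specify a ranking by an order of the points; \(V\) is then the mass that precedes a point.
A pair is \emph{inverted} if \(U<U'\) and \(V>V'\).
Put
\[
    D(V):=\Prob(U<U',\,V>V'),\qquad S(V):=\E\bigl[(W-W')\one\{U<U',\,V>V'\}\bigr].
\]
For two rankings, let \(d(V,\tilde V):=\Prob(V<V',\,\tilde V>\tilde V')\).
A point moves by at most the mass of the points with which it changes order.
This gives the easy inequality of Diaconis and Graham \cite{diaconis},
\begin{equation}\label{eq:dg}
    \E|V-\tilde V|\le2\,d(V,\tilde V).
\end{equation}
The \emph{canonical ranking} of \(C\) is \(V=Q(U,W)\).
For it, \((U,V)\sim C\), and given \((U,V)\) the height \(W\) is uniform on \([h_{V-}(U),h_V(U)]\).

\begin{lemma}\label{lem:ranking}
If \(V\) is a ranking and \((U,V)\sim C\), then
\[
    4D(V)=1-\tau(C),\qquad 12S(V)=\rho(W,V)\le1-\xi(C),
\]
with equality for the canonical ranking.
\end{lemma}

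\begin{proof}
The first identity is \eqref{eq:coefficients}.
Exchanging the two copies in the term with \(W'\) gives
\[
    S(V)=\E\bigl[W(\one\{V'<V\}-\one\{U'<U\})\bigr]=\E[W(V-U)]=\int_0^1\E\bigl[(\tfrac12-W)\one\{V\le v\}\bigr]\de v.
\]
Given \(U=u\), the event \(\{V\le v\}\) has probability \(h=h_v(u)\).
The conditional expectation is therefore at most \(h(1-h)/2\), with equality if the event is \(\{W\le h\}\).
\end{proof}

\section{A triangle inequality for inversions}\label{sec:triangle}

This section concerns rankings of the form \(V=T(U,W)\) with \(T\) Borel.
For heights \(a,b\), put
\[
    D(a,b):=\lambda^2\{(u,u'):u<u',\ T(u,b)>T(u',a)\}.
\]
If \(T\) is monotone and \(a<b\), then, up to ties, \(\frac12-D(a,b)\) is the order-violation probability of the two stochastically ordered laws of \(V\) given \(W=a\) and \(W=b\).
The bound in \cite[Thm.~3.1]{rockel} compares two such laws.
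We need a comparison of three, which comes from the three-cycle inequality of the linear ordering problem \cite{groetschel}.

\begin{lemma}\label{lem:triangle}
For all heights \(a,b,c\) and all \(s\in(0,1)\),
\[
    D(a,c)\le\frac{D(b,c)}{s}+\frac{D(a,b)}{1-s}.
\]
\end{lemma}

\begin{proof}
For \(u<u'\), let \(u''=u+s(u'-u)\).
If \(T(u,c)>T(u',a)\), then \(T(u,c)>T(u'',b)\) or \(T(u'',b)>T(u',a)\).
The linear maps \((u,u')\mapsto(u,u'')\) and \((u,u')\mapsto(u'',u')\) have determinants \(s\) and \(1-s\).
\end{proof}

Put \(r=\theta_*/2\), so that \(\eps_*=r^2+\frac14\), and define
\[
    \omega(w):=r^2-(w-\tfrac12)^2,\qquad g(w):=\frac{\omega(0)}2\int_0^w\omega(x)^{-2}\de x.
\]
With \(w-\frac12=r\tanh t\) and \(|t|\le\theta_*\), one finds
\begin{equation}\label{eq:g}
    g(w)-\frac12=\frac{t+\sinh t\cosh t}{2\theta_*\cosh^2\theta_*}.
\end{equation}
Here we used \(\theta_*+\sinh\theta_*\cosh\theta_*=\theta_*\cosh^2\theta_*\).
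Thus \(g(1-w)=1-g(w)\).
Let \(V_*\) be the ranking that orders the square by the score \(u+\one\{u>1-g(w)\}\).
It is the canonical ranking of a copula \(C_*\) with two sweeps.

\begin{proposition}\label{prop:threshold}
Every ranking \(V=T(U,W)\) satisfies \(S(V)\le\eps_*D(V)\).
Equality holds for \(V_*\), and \(4D(V_*)=1-\tau_*\).
Whenever equality holds, \(D(V)\le D(V_*)\).
\end{proposition}

\begin{proof}
Define the antisymmetric kernel \(k(a,b):=(|b-a|-\eps_*)(g(b)-g(a))\) and put \(N(a):=\int_0^1k(a,b)\de b\).
Since \(\int_0^1(|b-a|-\eps_*)\de b=-\omega(a)\), we have
\[
    N''=2g+(\omega g)''=\frac{(\omega^2g')'}{\omega}=0,\qquad N'(0)=-\tfrac12+\omega(0)g'(0)=0.
\]
Moreover \(N(1-a)=-N(a)\).
Hence \(N=0\).

For \(a<b<c\), put \(F(a,b):=D(a,b)/(g(b)-g(a))\) and
\[
    \nu(a,b,c):=k(a,c)-k(a,b)-k(b,c)=(c-b)(g(b)-g(a))+(b-a)(g(c)-g(b))>0.
\]
Lemma~\ref{lem:triangle} with \(s=(g(c)-g(b))/(g(c)-g(a))\) gives \(F(a,c)\le F(a,b)+F(b,c)\).
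We integrate this against \(\nu\), noting that each of the three products is bounded.
A fixed pair \(a<b\) then receives the total coefficient
\[
    -\int_0^1\bigl(k(a,b)+k(b,c)+k(c,a)\bigr)\de c=-k(a,b)-N(b)+N(a)=-k(a,b),
\]
as in the Hodge decomposition of pairwise comparisons \cite{jiang}.
Therefore
\begin{equation}\label{eq:certificate}
    \int_{a<b}(b-a-\eps_*)D(a,b)=-\int_{a<b<c}\nu(a,b,c)\bigl(F(a,b)+F(b,c)-F(a,c)\bigr)\le0.
\end{equation}
The left side is the contribution to \(S-\eps_*D\) of the inverted pairs with \(W>W'\).
Each remaining inverted pair contributes at most \(-\eps_*\), which proves the inequality.

For \(V_*\), there are no inverted pairs with \(W<W'\), and \(D(a,b)=(g(b)-g(a))^2/2\) for \(a<b\).
So \(F\) is additive and equality holds.
The function \(t^2\tanh t+(\sinh t\cosh t-t)/2\) is an antiderivative of \((t+\sinh t\cosh t)^2/\cosh^2t\), and \eqref{eq:g} yields
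\[
    4D(V_*)=2\operatorname{Var}g(W)=\frac1{4\cosh^2\theta_*}=1-\tau_*.
\]

Suppose that equality holds for \(V\).
Then inverted pairs with \(W<W'\) form a null set.
By \eqref{eq:certificate}, for a.e.\ triple our choice of \(s\) gives equality in Lemma~\ref{lem:triangle}, and so minimizes its right side.
This forces \(D(a,b)/(g(b)-g(a))^2\) to take the same value on the three pairs of a.e.\ triple, hence to be a.e.\ constant.
Since \(D(a,b)\le\frac12\), the constant is at most \(\frac12\).
Thus \(D(V)\le D(V_*)\).
\end{proof}

\section{From extremality to local optimality}\label{sec:local}

For a parameter \(\eps\), put
\[
    J(V):=S(V)-\eps D(V)=\E\bigl[(W-W'-\eps)\one\{U<U',\,V>V'\}\bigr].
\]
As the problem \eqref{eq:Xi} is not convex, there is no a priori reason for an extremal copula to maximize \(J\) for any \(\eps\).
It does so up to a quadratic error, and this will be enough.

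\begin{lemma}[Local optimality]\label{lem:multiplier}
Let \(C\) be extremal with \(0<\tau(C)<1\), and let \(V\) be its canonical ranking.
There are \(\eps>0\) and \(\kappa<\infty\) such that every ranking \(\tilde V\) satisfies
\begin{equation}\label{eq:quasi}
    J(\tilde V)\le J(V)+\kappa\,d(V,\tilde V)^2.
\end{equation}
If \(K_C(U,\cdot)\) is a Dirac measure with positive probability, then \(J(V)=0\).
\end{lemma}

\begin{proof}
Let \(\psi(u,v):=u+v-2C(u,v)\), the probability that an independent observation is discordant with \((u,v)\).
The variable \(\psi(U,V)\) has mean \(2D(V)>0\).
It is not constant, because \(\psi(0,0)=0\) and \(C\ge\Pi\) has the origin in its support.

For a ranking \(\tilde V\) and \(|t|\le\frac12\), reweight the law of \((U,\tilde V)\) by \(\chi=1+t\psi(U,\tilde V)\).
By \eqref{eq:coefficients}, the coefficients of the reweighted law satisfy
\begin{align*}
    1-\tilde\tau(t)&=\frac4{(\E\chi)^2}\,\E\bigl[\chi\chi'\one\{U<U',\,\tilde V>\tilde V'\}\bigr],\\
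    1-\tilde\xi(t)&=\frac6{(\E\chi)^2}\,\E\Bigl[\frac{\chi_1\chi_2\chi_3}{\E(\chi_1\mid U_1)}\one\{\tilde V_1<\tilde V_3<\tilde V_2\}\Bigr].
\end{align*}
These functions are smooth in \(t\), with second derivatives bounded uniformly in \(\tilde V\).
Write \(\tau(t),\xi(t)\) for the case \(\tilde V=V\), and abbreviate \(d=d(V,\tilde V)\).
The indicators for \(V\) and \(\tilde V\) differ with probability at most \(4d\), and \(\psi\) is Lipschitz.
By \eqref{eq:dg}, the values and first derivatives of \(\tilde\tau,\tilde\xi\) at \(0\) therefore differ from those of \(\tau,\xi\) by \(O(d)\).

We have \(\tau'(0)=-4\operatorname{Var}\psi(U,V)\ne0\), so we may define \(\eps\) by \(\xi'(0)=3\eps\tau'(0)\).
For small \(d\), there is \(t=O(d)\) with \(\tilde\tau(t)=\tau(C)\), and then \(\tilde\xi(t)\ge\xi(C)\) by extremality.
The derivative of \(\tilde\xi-3\eps\tilde\tau\) is \(O(d)\) between \(0\) and \(t\).
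Hence
\begin{equation}\label{eq:lagrange}
    \tilde\xi(0)-3\eps\tilde\tau(0)\ge\xi(C)-3\eps\tau(C)-O(d^2).
\end{equation}
For \(d\) bounded away from zero this is trivial.
Lemma~\ref{lem:ranking} turns \eqref{eq:lagrange} into \eqref{eq:quasi}.

Replace \(V\) by an independent uniform variable with probability \(t\).
This has \(d=O(t)\), does not increase \(\tau\), and multiplies \(\xi(C)>0\) by \((1-t)^2\).
So \eqref{eq:lagrange} forces \(\eps>0\).

Finally, let \(E:=\{u:K_C(u,\cdot)\text{ is a Dirac measure}\}\) have positive measure.
Reweight by \(1+t\psi(U,V)+s\one_E(U)\).
The coefficients are smooth in \((s,t)\), and the multiplier rule gives \(\partial_s\xi=3\eps\,\partial_s\tau\) at the origin.
Since \(Q\) is monotone, points with \(U\in E\) almost surely belong to no inverted pair.
At \(t=0\), the height stays uniform and independent of \(U\), and both \(1-\xi=12S\) and \(1-\tau=4D\) are multiplied by \((1+s\lambda(E))^{-2}\).
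Thus \(S(V)=\eps D(V)\).
\end{proof}

Next we compute the first variation of \(J\).
For the canonical ranking \(V\) of any copula \(C\), put \(B(v):=\E[W\one\{V\le v\}]\) and
\begin{equation}\label{eq:Psi}
    \Psi(u,w,v):=\E\bigl[(w-W+\eps\sgn(u-U))\one\{V\le v\}\bigr]=wv-B(v)-\eps v+2\eps C(u,v).
\end{equation}
Up to a term not depending on \(v\), this is the total weight \(W-W'-\eps\) of the inverted pairs that contain a point \((u,w)\) placed at position \(v\).
Now move each point, independently with probability \(t\), to a position \(\bar v(U,W)\) in the order given by \(V\).
Pairs of moved points have mass \(t^2\), so the resulting ranking \(V_t\) satisfies
\begin{equation}\label{eq:variation}
    J(V_t)-J(V)=t\,\E\bigl[\Psi(U,W,\bar v(U,W))-\Psi(U,W,V)\bigr]+O(t^2),\qquad d(V,V_t)=O(t).
\end{equation}

\begin{lemma}\label{lem:best}
\textup{(i)} In the setting of Lemma~\ref{lem:multiplier}, \(V\) almost surely maximizes \(\Psi(U,W,\cdot)\).

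\textup{(ii)} A sweep copula is balanced with parameter \(\eps\) if its canonical ranking almost surely satisfies \(\Psi(U,W,V)\ge\Psi(U,W,f_i(U))\) for all \(i\).
\end{lemma}

\begin{proof}
(i) For rational \(v\), apply \eqref{eq:quasi} and \eqref{eq:variation} with \(\bar v=v\) where \(\Psi(U,W,v)>\Psi(U,W,V)\) and \(\bar v=V\) elsewhere.
This set must be null, and \(\Psi\) is continuous.

(ii) Up to null sets, \(V=f_j(U)\) exactly when \(|W-m_j(U)|<p_j(U)/2\).
Hence
\[
    B(f_j(u))=\sum_{i\prec j}\int_0^1p_im_i+\int_0^up_jm_j,\qquad C(u,f_j(u))=\int_0^u\bigl(m_j+\tfrac12p_j\bigr).
\]
Comparison with \eqref{eq:system} gives \(\Psi(u,w,f_j(u))=wf_j(u)-z_j(u)\), and \eqref{eq:envelope} follows.
\end{proof}

\section{The sweep structure of extremal copulas}\label{sec:structure}

Throughout this section, \(C\) is extremal with \(0<\tau(C)<\tau_*\), \(V\) is its canonical ranking, and \(\eps,\kappa\) come from Lemma~\ref{lem:multiplier}.
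For an interval \(I\) of length \(\delta\), let \(D_I,S_I,J_I\) be the contributions of the pairs with \(V,V'\in I\).
If \(\tilde V\) only reorders the points with \(V\in I\) among themselves, no other pair is affected, and \eqref{eq:quasi} gives
\begin{equation}\label{eq:reorder}
    J_I(\tilde V)\le J_I(V)+\kappa\,d(V,\tilde V)^2\le J_I(V)+\kappa\delta^4.
\end{equation}
We first use reorderings that gain \(\delta^2\), and later one that gains only \(\delta^3\).

\begin{lemma}\label{lem:blowup}
There is a Borel function \(f\) with \(U=f(V)\) almost surely.
For a.e.\ \(v_0\), put \(u_0=f(v_0)\), and let \(p_0\) and \(m_0\) be the length and midpoint of \([h_{v_0-}(u_0),h_{v_0}(u_0)]\).
Then:
\begin{enumerate}
\item[\textup{(i)}] \(B'(v_0)=m_0\), and \(C(u_0,\cdot)\) has left derivative \(1\) and right derivative \(0\) at \(v_0\);
\item[\textup{(ii)}] \(0<p_0\le\eps/\eps_*\) and \(p_0<1\).
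\end{enumerate}
\end{lemma}

\begin{proof}
For each interval \(R\subseteq[0,1]\) with rational endpoints, call \(\{U\in R\}\) the \emph{class} \(R\), and put
\[
    \pi_R(v):=\Prob(U\in R\mid V=v),\qquad\beta_R(v):=\E[W\one\{U\in R\}\mid V=v].
\]
Let \(v_0\) be a Lebesgue point of all these functions, and let \(I\) be centered at \(v_0\) with length \(\delta\to0\).

\emph{Step 1: given \(V\), the variable \(U\) takes at most two values.}
If \(R\) lies to the left of \(R'\), the pairs from these two classes contribute \(\frac12\delta^2c(R,R')+o(\delta^2)\) to \(J_I(V)\), where
\[
    c(R,R'):=(\beta_R\pi_{R'}-\pi_R\beta_{R'}-\eps\pi_R\pi_{R'})(v_0).
\]
They contribute \(\delta^2c(R,R')+o(\delta^2)\) if all of \(R\) is placed after \(R'\), and nothing if it is placed before.
Suppose that \([0,1]\) is split into two or three classes with \(\pi_R(v_0)>0\).
Arrange the classes in any order within \(I\), keeping their internal orders.
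By \eqref{eq:reorder}, the sum of \(c\) over the inverted pairs of classes is at most half the sum over all pairs.
The reverse arrangement shows that equality holds.
Comparing arrangements that differ by one adjacent transposition, we find that every \(c(R,R')\) vanishes.
So the mean heights of any two classes differ by \(\eps>0\), which is impossible for three classes.

\emph{Step 2: each class is almost sorted.}
Let \(E_R\) be the set of \(v\) for which the law of \(U\) given \(V=v\) charges exactly one point \(f_R(v)\) of \(R\).
By Step~1, for a.e.\ \(v_0\) we can split \([0,1]\) into one or two classes \(R\) such that \(v_0\) belongs to \(E_R\) and is a density point of it.
For \(v,v'\in E_R\), whether a pair in class \(R\) at positions \(v,v'\) is inverted depends only on \((v,v')\).
The contribution of the class to \(S_I(V)\) is thus at most
\[
    \int_I\int_I|\beta_R(v)\pi_R(v')-\pi_R(v)\beta_R(v')|\de v\de v'+o(\delta^2)=o(\delta^2)
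\]
in absolute value.
Let \(D_{I,R}\) be the mass of inverted pairs inside the class.
With Step~1 we get \(J_I(V)=-\eps\sum_RD_{I,R}+o(\delta^2)\).
Sorting by \(U\) gives \(J_I=0\), so \eqref{eq:reorder} yields
\begin{equation}\label{eq:sorted}
    D_{I,R}=o(\delta^2),\qquad J_I(V)=o(\delta^2).
\end{equation}

\emph{Step 3: the kernel is purely atomic.}
Let \(u_0=f_R(v_0)\) and \(L_\delta:=\{U\in R,\ v_0+\delta/2<V\le v_0+\delta\}\), and let \(a(\delta)\) be a median of \(U\) on \(L_\delta\).
Then \(\Prob(L_\delta)\sim\pi_R(v_0)\delta/2\) and \(a(\delta)\to u_0\), by the choice of \(v_0\).
If \(a(\delta/2)>a(\delta)\), then at least a quarter of the pairs from \(L_\delta\) and \(L_{\delta/2}\) are inverted, which \eqref{eq:sorted} excludes for small \(\delta\).
Hence \(a(\delta)\ge a(\delta/2)\ge\dots\ge u_0\).
At least half of \(L_{\delta/2}\) therefore has \(U\ge u_0\), and \eqref{eq:sorted} gives \(\Prob(L_\delta,\,U<u_0)=o(\delta)\).
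Summing over dyadic scales, and arguing likewise below \(v_0\), we obtain
\begin{equation}\label{eq:pointwise}
    \Prob(U\in R,\ U<u_0,\ v_0<V<v_0+\delta)+\Prob(U\in R,\ U>u_0,\ v_0-\delta<V<v_0)=o(\delta).
\end{equation}

The next argument is modeled on the Denjoy--Khintchine theory of approximate derivatives \cite{saks}.
Let \(Z_{R,n}\) consist of the points \((u_0,v_0)\) such that, for all \(\delta\le1/n\), more than half of the mass of class \(R\) in \((v_0,v_0+\delta)\) has \(U>u_0\), and more than half of that in \((v_0-\delta,v_0)\) has \(U<u_0\).
Two such points with \(0<v_1-v_0\le1/n\) satisfy \(u_0<u_1\).
So every vertical line meets \(Z_{R,n}\) in a finite set.
By \eqref{eq:pointwise}, the countably many sets \(Z_{R,n}\) carry \(\mu_C\).
Hence \(h_V(U)>h_{V-}(U)\) almost surely.

\emph{Step 4: the limit model.}
We may assume that \(v_0\) is also a Lebesgue point of \(h_{v-}(f_R(v))\) and \(h_v(f_R(v))\), extended by zero off \(E_R\), and that their difference \(p_R\) at \(v_0\) is positive.
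Put \(Y=(V-\inf I)/\delta\).
Given \(V\in I\), the law of \((Y,W,\text{class})\) converges in total variation.
In the limit, \(Y\) is uniform and independent of the rest, and in class \(R\) the height is uniform on an interval of length \(p_R\).
By \eqref{eq:sorted}, the order of \(U\) is the lexicographic order of \((\text{class},Y)\), except for a fraction \(o(1)\) of the pairs.
For any reordering by a score depending on \((Y,W,\text{class})\), the quantity \(\delta^{-2}J_I\) thus converges to its value in the limit model.
By \eqref{eq:reorder} and \eqref{eq:sorted}, this value is at most zero.

Suppose that there are two classes, with \(R\) to the left of \(R'\).
Use the lexicographic order, but move to the very end those points of \(R\) that have \(Y>1-t\) and a height above the mean of \(R\).
The mean heights of the two classes differ by \(\eps\).
The value is therefore \(\pi_R(v_0)\pi_{R'}(v_0)\,p_R\,t/8+O(t^2)\), which is positive for small \(t\).
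So there is only one class, and \(U=f(V)\).
Assertion (i) now follows from the Lebesgue point property and \eqref{eq:pointwise}.

Next, order the limit model by \(V_*\), applied to \(Y\) and the rescaled height.
By Proposition~\ref{prop:threshold}, the value is \((p_0\eps_*-\eps)D(V_*)\), so \(p_0\le\eps/\eps_*\).
Finally, suppose that \(p_0=1\) on a set of positive measure.
Then \(\eps\ge\eps_*\), and \(S(V)=\eps D(V)\) by Lemma~\ref{lem:multiplier}.
So equality holds in Proposition~\ref{prop:threshold}, and \(\tau(C)\ge\tau_*\), contrary to our assumption.
\end{proof}

Lemma~\ref{lem:blowup} only controls densities.
The next two lemmas show that certain sets carry no mass at all.

\begin{lemma}\label{lem:box}
For a.e.\ \(v_0\), the point \((u_0,v_0)\) is interior to a rectangle \(\mathcal B=[q,q']\times(t,t']\) with rational corners such that, with \(H_-:=h_t\) and \(H_+:=h_{t'}\):
\begin{enumerate}
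\item[\textup{(i)}] the parts \(\{u<u_0,\,v>v_0\}\) and \(\{u>u_0,\,v<v_0\}\) of \(\mathcal B\) are \(\mu_C\)-null;
\item[\textup{(ii)}] \(H_\pm(u_0)=m_0\pm p_0/2\), both functions are differentiable at \(u_0\), and
\[
    s:=-\tfrac12\bigl(H_+'(u_0)+H_-'(u_0)\bigr)>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call \(u\) \emph{good} if \(Q(u,w)\) maximizes \(\Psi(u,w,\cdot)\) for a.e.\ \(w\).
By continuity of \(\Psi\), the one-sided limits \(Q(u,w-)=Q(u,w)\) and \(Q(u,w+)\) are then maximizers for every \(w\) at which they are defined.
Almost every \(u\) is good by Lemma~\ref{lem:best}.
Since \(f(V)\) is uniform, we may assume that \(u_0\in(0,1)\) is good and that every monotone function \(h_t\) with rational \(t\) is differentiable at \(u_0\).

As \(\eps_*>\frac12\), the number \(\gamma:=(\eps-p_0/2)/3\) is positive.
By \eqref{eq:Psi} and Lemma~\ref{lem:blowup}(i), for rational \(t<v_0<t'\) close to \(v_0\) we have
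\begin{equation}\label{eq:kink}
    \Psi(u,w,v)-\Psi(u,w,v_0)\le-\gamma|v-v_0|
\end{equation}
in each of the two cases
\begin{align*}
    &u\le u_0,\qquad w\le m_0+p_0/2+\gamma,\qquad v_0\le v\le t';\\
    &u\ge u_0,\qquad w\ge m_0-p_0/2-\gamma,\qquad t\le v\le v_0.
\end{align*}
Here we used that the increments of \(C(u,\cdot)\) increase with \(u\).
Choose \(t,t'\) and then \(q,q'\) so that \(H_+<m_0+p_0/2+\gamma\) and \(H_->m_0-p_0/2-\gamma\) on \([q,q']\).
A point with \((U,V)\in\mathcal B\) has \(H_-(U)<W\le H_+(U)\).
By \eqref{eq:kink}, a point in either part named in (i) would strictly prefer the position \(v_0\).
This proves (i).
The same argument at \(u=u_0\) shows that \(v_0\) carries all the mass of \(K_C(u_0,\cdot)\) in \((t,t']\).
Hence \(H_\pm(u_0)=m_0\pm p_0/2\).

Both derivatives are nonpositive.
Since \(p_0<1\), we have \(H_+(u_0)<1\) or \(H_-(u_0)>0\).
The two cases are exchanged by \((U,W,V)\mapsto(1-U,1-W,1-V)\), so assume \(w_0:=H_+(u_0)<1\).
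Then \(v_0\) and \(v_1:=Q(u_0,w_0+)\ge t'\) both maximize \(\Psi(u_0,w_0,\cdot)\).
For a good \(u=u_0+\delta\) with \(\delta>0\) small, put \(w=H_+(u)\) and \(v=Q(u,w)\in[v_0,t']\).
We obtain
\begin{align*}
    0&\le\Psi(u,w,v)-\Psi(u,w,v_1)\\
    &=\Psi(u_0,w_0,v)-\Psi(u_0,w_0,v_0)+(w_0-w)(v_1-v)-2\eps\,\mu_C\bigl((u_0,u]\times(v,v_1]\bigr).
\end{align*}
By (i), the last mass is at least \(p_0\delta+o(\delta)-(v-v_0)\).
Using \(2\eps\ge\gamma\) and \eqref{eq:kink}, we get \(w_0-w\ge\gamma p_0\delta+o(\delta)\).
Thus \(H_+'(u_0)<0\).
\end{proof}

The strict inequality \(s>0\) says that the mean height decreases along an arc.
In scheduling, a chain of jobs with this property is never interrupted by other jobs \cite{sidney}.
We adapt that argument to allow for the error term in \eqref{eq:quasi}.

\begin{lemma}\label{lem:far}
For a.e.\ \(v_0\) and \(\mathcal B\) as in Lemma~\ref{lem:box}, there is a neighborhood \(I\) of \(v_0\) with \(\Prob(V\in I,\ U\notin[q,q'])=0\).
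\end{lemma}

\begin{proof}
Shrinking \([q,q']\) only strengthens the claim.
So we may assume that the difference quotients of \((H_++H_-)/2\) at \(u_0\) are at most \(-s/2\) on this interval.
Let \(A:=\{q\le U\le q'\}\), and call the points outside \(A\) \emph{far}.
Put \(\sigma(v):=\Prob(A,\,V\le v)\), and define the Lipschitz function \(B_A\) by
\[
    B_A(\sigma(v))=\E[W\one\{A,\,V\le v\}].
\]
Write \(x_0=\sigma(v_0)\).
Since \(\pi_{[q,q']}\) has a Lebesgue point with value \(1\) at \(v_0\), we have \(\sigma'(v_0)=1\).

For \(v_0<v\le t'\), the set \(\{A,\,v_0<V\le v\}\) has the vertical sections \((H_-(u),h_v(u)]\) for \(u_0<u\le q'\), by Lemma~\ref{lem:box}(i).
Their midpoints are at most \(m_0-s(u-u_0)/2\), and their lengths are at most one.
If the set has mass \(x\), its total height is therefore at most \(m_0x-sx^2/4\).
Together with the symmetric estimate below \(v_0\), this gives
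\[
    B_A(x)\le B_A(x_0)+m_0(x-x_0)-\tfrac s4(x-x_0)^2\qquad\text{for \(x\) near \(x_0\)}.
\]
Thus \(B_A(x)-m_0x+\frac s8(x-x_0)^2\) has a strict local maximum at \(x_0\).
Take the component \((x_1,x_2)\ni x_0\) of a strict superlevel set of this function; it can be made arbitrarily short.
If \(\Lambda\) denotes the chord of \(B_A\) over this interval, then
\begin{equation}\label{eq:chord}
    B_A(x)-\Lambda(x)\ge\tfrac s8(x-x_1)(x_2-x),\qquad x_1\le x\le x_2.
\end{equation}

Suppose that the claim fails.
Then the far points with \(x_1<\sigma(V)<x_2\) have a mass \(\alpha>0\), and \(\alpha\to0\) as the interval shrinks.
Let \(\Gamma>0\) be the integral of \((\sigma(V)-x_1)(x_2-\sigma(V))\) over these points, and put \(\ell=x_2-x_1\).
For \(\vartheta\in(x_1,x_2)\), move each of them to the position \(x_1\) in the chain \(A\) if \(\sigma(V)<\vartheta\), and to \(x_2\) otherwise.
Keep the internal orders of \(A\) and of its complement, and call the result \(V_\vartheta\).

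Only pairs consisting of a far point and a point of \(A\) change.
As in \eqref{eq:Psi}, a far point \((u,w)\) at position \(x\) contributes
\[
    \bigl(w+\eps\sgn(u-u_0)\bigr)x-B_A(x)
\]
to \(J\), up to a constant.
If \(\vartheta\) is uniform, the mean position of every far point is unchanged.
By \eqref{eq:chord}, the average of \(J(V_\vartheta)-J(V)\) is at least \(s\Gamma/8\).
On the other hand, \(d(V,V_\vartheta)\) is the total displacement of the far points along \(A\).
It is at most \(\alpha\ell\), and its average is \(2\Gamma/\ell\).
Now \eqref{eq:quasi} gives \(s\Gamma/8\le2\kappa\alpha\Gamma\), which is false for small \(\alpha\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each rational rectangle \(\mathcal B\), let \(Z_{\mathcal B}\) be the measurable set of \(v_0\) at which the three lemmas hold with this rectangle.
These countably many sets cover almost all of \([0,1]\).
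Let \(v_0\in Z_{\mathcal B}\), and take \(v_1<v_0<v_2\) in \(Z_{\mathcal B}\) close to \(v_0\).
Put \(I=(v_1,v_2)\), \(\delta=v_2-v_1\) and \(u_i=f(v_i)\).
Lemma~\ref{lem:far} at \(v_0\) and Lemma~\ref{lem:box}(i) at \(v_1\) and \(v_2\) show that, up to a null set,
\[
    \{V\in I\}=\{u_1<U<u_2,\ H_-(U)<W\le H_+(U)\}.
\]
Likewise \(\int_{u_0}^{u_i}(H_+-H_-)\de u=v_i-v_0\), so that \(u_i\ne u_0\) and \(|u_i-u_0|=O(\delta)\).

Given \(V\in I\), let \(\hat U\) be the rank of \(U\), and put
\[
    \hat W:=\frac{W-H_-(U)}{H_+(U)-H_-(U)}.
\]
These variables are independent and uniform, and \(V\) is a function of them.
Since \(H_\pm\) are differentiable at \(u_0\), we have \(W-W'=p_0(\hat W-\hat W')+O(\delta)\) uniformly.
Proposition~\ref{prop:threshold} therefore gives
\begin{equation}\label{eq:coercive}
    J_I(V)\le\bigl(p_0\eps_*-\eps+O(\delta)\bigr)D_I(V).
\end{equation}

\emph{The critical case is negligible.}
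Let \(Z\subseteq Z_{\mathcal B}\) be the subset where \(p_0=\eps/\eps_*\), and suppose that \(\lambda(Z)>0\).
Take a density point \(v_0\in Z\), and take \(v_1,v_2\) in \(Z\).
By Lemma~\ref{lem:box}(i), applied to a countable dense subset of \(Z\), almost no inverted pair in \(I\) is separated by a point of \(Z\).
Thus \(D_I(V)\le\lambda(I\setminus Z)^2=o(\delta^2)\), and \eqref{eq:coercive} gives \(J_I(V)\le o(\delta^3)\).

The function \(H_+-H_-\) equals \(p_0\) on \(f(Z)\), which accumulates at \(u_0\).
Hence \(H_+'(u_0)=H_-'(u_0)=-s\), and uniformly on \(\{V,V'\in I\}\),
\[
    W-W'=p_0(\hat W-\hat W')+\frac{s\delta}{p_0}(\hat U'-\hat U)+o(\delta).
\]
Reorder \(\{V\in I\}\) by \(V_*\), applied to \((\hat U,\hat W)\).
The leading term of \(J_I\) vanishes by the equality case of Proposition~\ref{prop:threshold}, and we are left with
\[
    J_I(\tilde V)=\frac{s\delta^3}{p_0}\,\E\bigl[(U'-U)\one\{U<U',\,V_*>V_*'\}\bigr]+o(\delta^3).
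\]
The expectation is a positive constant, which contradicts \eqref{eq:reorder}.
So \(p_0<\eps/\eps_*\) for a.e.\ \(v_0\).

\emph{The subcritical case.}
Almost every \(v_0\) is now a density point of some \(Z_{\mathcal B}\) that contains it, and has \(p_0<\eps/\eps_*\).
For small \(\delta\), \eqref{eq:coercive} gives \(J_I(V)\le-cD_I(V)\) with \(c>0\) independent of \(\delta\).
Sorting \(\{V\in I\}\) by \(U\) produces a ranking with \(J_I=0\) at distance \(D_I(V)\) from \(V\).
By \eqref{eq:reorder},
\[
    cD_I(V)\le\kappa D_I(V)^2\le\kappa\delta^2D_I(V).
\]
Hence \(D_I(V)=0\) for small \(\delta\).

The open intervals \(I\) with \(D_I(V)=0\) thus cover a set of full measure.
On each of them \(f\) is a.e.\ non-decreasing, and this property passes to the components \(I_j\) of their union.
So \(C\) is a sweep copula.
It is balanced by Lemma~\ref{lem:best} and SI by Lemma~\ref{lem:Xi}.
Its weights \(p_j(u)\) are the atoms of the kernel, which we have shown to be smaller than \(\eps/\eps_*\).
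Finally, \(\mu_C\) is carried by countably many graphs, and \(U=f(V)\) gives \(\xi(C^\top)=1\).
\end{proof}

\section{The exact regions}\label{sec:regions}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
The properties of \(\Xi\) are in Lemma~\ref{lem:Xi}.
Replacing \(U\) by \(1-U\) keeps \(\xi\) and changes the sign of \(\tau\), so every copula satisfies \(\xi\ge\Xi(|\tau|)\).
Conversely, let \((U,V)\) have an extremal copula with \(\xi=x\), and reflect \(U\) on \([0,t]\).
As \(t\) runs from \(0\) to \(1\), \(\xi\) stays constant and \(\tau\) moves continuously from \(\Xi^{-1}(x)\) to \(-\Xi^{-1}(x)\).
This fills the region.

Lemma~\ref{lem:ranking} and Proposition~\ref{prop:threshold} give \(1-\xi\le3\eps_*(1-\tau)\).
Ordinal sums of \(C_*\) and \(M\) attain equality for every \(\tau\in[\tau_*,1]\).
For \(0<y<\tau_*\), the first formula for \(\Xi(y)\) follows from Theorem~\ref{thm:main}.

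The infimum in \eqref{eq:finite} is at least \(\Xi(y)\).
For the converse, fix \(y'\in(y,1)\) and \(N\ge1\).
Take the canonical ranking of an extremal copula for \(y'\), cut its range into \(N\) equal intervals, and sort by \(U\) within each.
This does not increase \(D\) and changes \(S\) by at most \(1/(2N)\).
By Lemma~\ref{lem:ranking}, we obtain a copula with \(N\) sweeps, \(\tau\ge y'\) and \(\xi\le\Xi(y')+6/N\).

The copulas with at most \(N\) sweeps form a compact set.
Indeed, they depend continuously on \((p_1,\dots,p_N)\) in the weak-\(*\) topology, through
\[
    C(u,v)=\sum_j\min\bigl\{f_j(u)-f_j(0),\,(v-f_j(0))_+\bigr\}.
\]
Let \(C_n\) minimize \(\xi+n(y'-\tau)_+^2\) over this set.
Then \(\xi(C_n)\le\Xi(y')+6/N\), and \(\tau(C_n)\ge y\) for large \(n\).
Moving points from one sweep to another does not leave the set.
By Lemma~\ref{lem:ranking}, the objective is at most \(1-12S+n(y'-1+4D)_+^2\), with equality at the canonical ranking of \(C_n\).
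So the first variation \eqref{eq:variation} of every such move is nonpositive for \(\eps=\frac23n(y'-\tau(C_n))_+\).
By Lemma~\ref{lem:best}(ii), \(C_n\) is balanced.
Now let \(N\to\infty\) and \(y'\downarrow y\).
\end{proof}

The passage to Spearman's rho uses the symmetry between the two coordinates of the square.

\begin{lemma}[Duality]\label{lem:dual}
Let \(C\) be SI with canonical ranking \(V\), and let the \emph{dual} \(C^\circ\) be the copula of \((W,V)\).
Then \(C^\circ\) is SI, \(C^{\circ\circ}=C\), and
\[
    \xi(C^\circ)=1-\rho(C),\qquad\tau(C^\circ)=1-\tau(C),\qquad\rho(C^\circ)=1-\xi(C).
\]
\end{lemma}

\begin{proof}
Since \(Q\) is non-decreasing in both arguments, \(C^\circ\) is SI, and \(V\) is its canonical ranking once \(U\) and \(W\) are interchanged.
Lemma~\ref{lem:ranking} gives the first and third identities.
For the second, consider
\[
    \bigl(\sgn(U-U')+\sgn(W-W')\bigr)\sgn(V-V'),
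\]
which has mean \(\tau(C)+\tau(C^\circ)\).
It equals \(2\) almost surely on \(\{(U-U')(W-W')>0\}\), an event of probability \(\frac12\), and it vanishes almost surely elsewhere.
\end{proof}

In particular, the inequality \(\xi\le\tau\) of \cite{rockel} and the inequality \(\tau\le\rho\) of \cite{caperaa} are equivalent on the class of SI copulas.

\begin{proof}[Proof of Corollary~\ref{cor:si}]
Every SI copula satisfies \(\Xi(\tau)\le\xi\le\tau\), by \eqref{eq:Xi} and \cite[Thm.~1.1]{rockel}.
Fix \(x\in(0,1)\).
By \cite[Prop.~4.3]{rockel}, there is an ordinal sum \(C_0\) of product copulas that is SI and has \(\xi=\tau=x\).
Let \(C_1\) be extremal with \(\xi=x\).
The mixtures \(C_t=(1-t)C_0+tC_1\) are SI and have \(\xi\le x\).
Form the ordinal sum of \(C_t\) and \(M\) with \(c^2=(1-x)/(1-\xi(C_t))\).
These copulas are SI, have \(\xi=x\), and their \(\tau\) moves continuously from \(x\) to \(\Xi^{-1}(x)\).
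Together with \(\Pi\) and \(M\), they fill the first region.

Lemma~\ref{lem:dual} maps the first region onto the second, and the extremal copulas onto the maximizers of \(\rho\).
For a sweep copula, the law of \(W\) given \(V\) is uniform on an interval of positive length.
Its dual is therefore absolutely continuous.
\end{proof}

Our first example solves the system \eqref{eq:system}--\eqref{eq:envelope} explicitly for two sweeps, and the second shows that no fixed number of sweeps describes the whole boundary.

\begin{example}[Balanced copulas with two sweeps]\label{ex:two}
For \(0<\theta\le\theta_*\), put
\[
    r=\frac{\theta+\sinh\theta\cosh\theta}{2\cosh^2\theta},\qquad\eps=r^2+\frac14.
\]
Define \(p_1=H\) and \(p_2=1-H\) parametrically by
\[
    H(u)=\frac12-r\tanh t,\qquad u=\frac12+\frac{t+\sinh t\cosh t}{4r\cosh^2\theta},\qquad|t|\le\theta.
\]
Then \(f_2-f_1=\cosh^2t/(2\cosh^2\theta)\), and \eqref{eq:ode} holds.
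Hence \(z_2-z_1-H(f_2-f_1)\) is constant.
Its values at \(u=0\) and \(u=1\) add up to \(\frac12-\frac12(H(0)+H(1))=0\), so the copula is balanced.
The family joins \(C_*\), at \(\theta=\theta_*\), to the copula with \(U=2V\bmod1\), as \(\theta\downarrow0\).
We do not claim that its members with \(\theta<\theta_*\) are extremal.
\end{example}

\begin{example}[The number of sweeps is unbounded]\label{ex:many}
A distribution function with at most \(N\) jumps and no continuous part has squared \(L^2\)-distance at least \(1/(12N^2)\) from the identity on \([0,1]\).
A copula with \(N\) sweeps therefore satisfies
\[
    \xi(C)=6\int_0^1\!\!\int_0^1(h_v(u)-v)^2\de v\de u\ge\frac1{2N^2}.
\]
On the other hand, \((1-t)\Pi+tM\) has \(\xi=t^2\) and \(\tau\ge2t/3\), so that \(\Xi(y)\le9y^2/4\).
An extremal copula with \(\tau=y\in(0,\tau_*)\) thus has at least \(\sqrt2/(3y)\) sweeps.
\end{example}

\begin{thebibliography}{99}

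\bibitem{ansari}
J.~Ansari and M.~Rockel.
The exact region and an inequality between Chatterjee's and Spearman's rank correlations.
arXiv:2506.15897, 2025.

\bibitem{caperaa}
P.~Cap\'era\`a and C.~Genest.
Spearman's \(\rho\) is larger than Kendall's \(\tau\) for positively dependent random variables.
\emph{J. Nonparametr. Stat.}, 2:183--194, 1993.

\bibitem{chatterjee}
S.~Chatterjee.
A new coefficient of correlation.
\emph{J. Amer. Statist. Assoc.}, 116:2009--2022, 2021.

\bibitem{dette}
H.~Dette, K.~F. Siburg, and P.~A. Stoimenov.
A copula-based non-parametric measure of regression dependence.
\emph{Scand. J. Stat.}, 40:21--41, 2013.

\bibitem{diaconis}
P.~Diaconis and R.~L. Graham.
Spearman's footrule as a measure of disarray.
\emph{J. R. Stat. Soc. Ser. B}, 39:262--268, 1977.

\bibitem{fuchs}
S.~Fuchs, C.~Limbach, and F.~Sch\"urrer.
On exact regions between measures of concordance and Chatterjee's rank correlation for lower semilinear copulas.
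arXiv:2507.23316, 2025.

\bibitem{groetschel}
M.~Gr\"otschel, M.~J\"unger, and G.~Reinelt.
Facets of the linear ordering polytope.
\emph{Math. Program.}, 33:43--60, 1985.

\bibitem{hutchinson}
T.~P. Hutchinson and C.~D. Lai.
\emph{Continuous Bivariate Distributions, Emphasising Applications}.
Rumsby Scientific, Adelaide, 1990.

\bibitem{jiang}
X.~Jiang, L.-H. Lim, Y.~Yao, and Y.~Ye.
Statistical ranking and combinatorial Hodge theory.
\emph{Math. Program.}, 127:203--244, 2011.

\bibitem{munroe}
P.~Munroe, T.~Ransford, and C.~Genest.
Un contre-exemple \`a une conjecture de Hutchinson et Lai.
\emph{C. R. Math.}, 348:305--310, 2010.

\bibitem{nelsen}
R.~B. Nelsen.
\emph{An Introduction to Copulas}.
Springer, second edition, 2006.

\bibitem{orenday}
J.~I. Orenday Lares and M.~Rockel.
The exact region between Chatterjee's \(\xi\) and Blomqvist's \(\beta\).
arXiv:2606.30033, 2026.

\bibitem{rockelblest}
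M.~Rockel.
The exact region between Chatterjee's and Blest's rank correlations.
arXiv:2603.09768, 2026.

\bibitem{rockel}
M.~Rockel.
Kendall and Spearman bounds for Chatterjee's rank correlation under positive dependence.
arXiv:2606.22074, 2026.

\bibitem{saks}
S.~Saks.
\emph{Theory of the Integral}.
Second edition, Warsaw, 1937.

\bibitem{schreyer}
M.~Schreyer, R.~Paulin, and W.~Trutschnig.
On the exact region determined by Kendall's \(\tau\) and Spearman's \(\rho\).
\emph{J. R. Stat. Soc. Ser. B}, 79:613--633, 2017.

\bibitem{sidney}
J.~B. Sidney.
Decomposition algorithms for single-machine sequencing with precedence relations and deferral costs.
\emph{Oper. Res.}, 23:283--298, 1975.

\end{thebibliography}

\end{document}
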